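\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Factorization of lacunary polynomials]{A nearly quadratic bound in the factorization of lacunary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(x,y)=f_0(x)+\cdots+f_r(x)y^r\in\Z[x,y]$, where the $f_j$ have degree at most $m$, and let $w$ be the sum of the squares of the coefficients of $F$. Under a Capelli condition, we show that the non-reciprocal part of $F(x,x^n)$ is not reducible once $n\ge 4000\,mrw^2(\log n)^2$. The published bounds are at least exponential in $w$. For irreducible non-reciprocal $F$, the Capelli condition is also necessary. We give a polynomial bound in any number of variables as well, and we apply the main result to polynomials connected with trace fields.
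\end{abstract}

\maketitle

\section{Introduction}

We ask how large $n$ must be before the factorization of
\[
f(x)=F(x,x^n)=f_0(x)+f_1(x)x^n+\cdots+f_r(x)x^{rn}
\]
can be read off from polynomials in two variables. Here $r\ge1$, and $F(x,y)=\sum_{j=0}^r f_j(x)y^j\in\Z[x,y]$ satisfies
\begin{equation}\label{standing}
\gcd{}_{\Z[x]}(f_0,\dots,f_r)=1,\qquad f_0(0)\ne0,\qquad f_r\ne0.
\end{equation}
We let $m$ be a positive integer with $\deg f_j\le m$ for all $j$, and we let $w$ be the sum of the squares of the coefficients of $F$. For $g\in\Z[x]$ put $\tilde g=x^{\deg g}g(1/x)$, and put $\tilde F=x^{\deg_xF}y^rF(1/x,1/y)$. A polynomial $g$ is \emph{reciprocal} if $\tilde g=\pm g$, and likewise for $F$. The \emph{non-reciprocal part} of $g$ is what remains after all irreducible reciprocal factors are divided out.

The subject goes back to A.~Schinzel \cite{Sch}. Building on an idea of W.~Ljunggren \cite{Lj}, he described the non-reciprocal part of $F(x^{n_1},\dots,x^{n_k})$ for $F$ in any number of variables. For $F(x,x^n)$ with $r=1$, his bound on $n$ is doubly exponential in $w$ (see \cite[\S1]{SSS}). M.~Filaseta, K.~Ford and S.~Konyagin \cite{FFK} made it singly exponential. W.~Sawin, M.~Shusterman and M.~Stoll \cite{SSS} obtained $(1+\deg f_0+\deg f_1)2^w$ under a further hypothesis, and they gave evidence that the bound produced by their algorithm grows quadratically in $w$. Filaseta \cite[Theorem~1.1]{Fil} gave a criterion for arbitrary $r$ and sufficiently large $n$. Its proof requires $\deg f\ge(2r+2)^{4w-8}$.

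We prove a nearly quadratic bound for every $r$. The relevant condition on $F$ and $n$ is
\begin{equation}\tag{C}\label{C}
F(x,x^ny^k)\ \text{is irreducible in }\Z[x,y]\text{ for every positive integer }k.
\end{equation}

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{standing}, and let $n\ge2$ be an integer with
\begin{equation}\label{bound}
n\ge 4000\,m\,r\,w^2(\log n)^2 .
\end{equation}
\begin{itemize}
\item[(a)] If \eqref{C} holds, then the non-reciprocal part of $F(x,x^n)$ is $\pm1$ when $F$ is reciprocal, and is irreducible otherwise.
\item[(b)] If $F$ is irreducible and non-reciprocal and \eqref{C} fails, then the non-reciprocal part of $F(x,x^n)$ is reducible.
\item[(c)] If $F$ is irreducible and non-reciprocal and also $n\ge m+mr(\log 6mr)^3\log w$, then every irreducible reciprocal factor of $F(x,x^n)$ is cyclotomic.
\end{itemize}
\end{theorem}

Inequality \eqref{bound} holds for all $n\ge10^6\,mrw^2(\log(mrw^2))^2$. If $n=qk+t$, then replacing $y$ by $x^{-q}y$ turns $F(x,x^ny^k)$ into $F(x,x^ty^k)$, which is one of the polynomials tested in \cite{Fil}. Unless $F$ is a polynomial in a single monomial, \eqref{C} has to be checked only for $k=4$ and for primes $k\le\min\{2mr,\frac32w^2\}$ (Lemma~\ref{index}). For large $n$ it then follows from the hypothesis of \cite[Theorem~1.1]{Fil}. In the excluded case, \eqref{C} simply says that $f$ is irreducible. Part (c) is a standard height argument, as in \cite[\S2]{SSS}.

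The method also gives information about arbitrary factors, reciprocal or not.

\begin{theorem}\label{sparse}
Assume \eqref{standing}, \eqref{C} and \eqref{bound}, with $n\ge2$. If $F(x,x^n)$ is a product of two non-constant polynomials in $\Z[x]$ having $t$ and $t'$ terms, then
\[
tt'>\frac{n}{4000\,mr(\log n)^2}.
\]
\end{theorem}

For $x^n-2x+1=(x-1)(x^{n-1}+\cdots+x-1)$ we have $tt'=2n$. So the dependence on $n$ is best possible apart from the logarithms.

Our last result puts a polynomial bound into the irreducible case of Schinzel's theorem, with an exponent that does not depend on the number of variables. For a lattice $\Lambda\subset\Q^k$, let $\Q[\Lambda]$ be the ring of Laurent polynomials with exponents in $\Lambda$.

\begin{theorem}\label{several}
There is an absolute constant $C$ with the following property. Let $F\in\Z[x_1,\dots,x_k]$ have degree at most $m_i\ge1$ in $x_i$, let $w$ be the sum of the squares of its coefficients, and let $\mathbf n\in\Z^k$. Suppose that
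\begin{itemize}
\item[(i)] $\mathbf n\cdot\mathbf b\ne0$ for every non-zero $\mathbf b\in\Z^k$ with $|b_i|\le Cw^{15}m_i$ for all $i$;
\item[(ii)] $F$ is irreducible in $\Q[\Lambda]$ for every lattice $\Lambda$ with $\Z^k\subseteq\Lambda\subset\Q^k$ and $\mathbf n\cdot\Lambda\subseteq\Z$.
\end{itemize}
Then the non-reciprocal part of $F(x^{n_1},\dots,x^{n_k})$, with its power of $x$ removed, is not reducible.
\end{theorem}

Two natural goals are not reached here. The examples in \cite[\S1]{SSS} show that the bound on $n$ must be at least of order $m\log w$, and it is asked there whether this is the true order when $r=1$. We do not settle this. Also, for reciprocal $F$, a conjecture of Schinzel (see \cite[Conjecture~2.1]{AS}) predicts that under \eqref{C} the non-cyclotomic part of $F(x,x^n)$ is not reducible for large $n$. In that direction we prove only Theorem~\ref{sparse}.

We begin, as earlier authors do, from Ljunggren's observation that a non-reciprocal factor $u$ of $f$ yields a polynomial $W=f\tilde u/u$ with at most $w$ terms. In \cite{FFK,Fil} all the exponents of $W$ are approximated simultaneously, at an exponential cost. We study instead the logarithmic derivative of $W$, whose numerator has at most $w^2$ terms. Modulo every prime it is fixed by the Cartier operator, a classical fact that also underlies Niederreiter's algorithm \cite{Nie}. We cut the numerator at the gaps between its exponents modulo $n$. If there are many large gaps, then some piece satisfies a differential equation of small order modulo many primes. A box principle argument, in the spirit of \cite{PZ}, gives such an equation over $\Q$. The piece is then a combination of logarithmic derivatives of factors in two variables, as in the factorization methods of Ruppert and Gao (see \cite{Gao}).

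Section~\ref{two} contains what we need about polynomials in two variables, and Section~\ref{key} carries out the argument just described. Theorems~\ref{main} and \ref{sparse} are proved in Section~\ref{one}, and Theorem~\ref{several} in Section~\ref{many}. Section~\ref{apps} gives examples.

\section{Polynomials in two variables}\label{two}

In this section and the next, $F$ is irreducible and is not a polynomial in a single monomial $x^iy^j$. The absolutely irreducible factors of $F$ are conjugate, so they have a common Newton polygon. Its area $A$ satisfies $0<A\le mr$.

Let $F_0$ be one of these factors and $\K$ the function field of $F_0=0$ over $\Qbar$. The function $z=y/x^n\in\K$ is not constant. Let $\ell$ be the largest integer such that $z$ is an $\ell$th power in $\K$. If $z$ is a $q$th power in $\K$, then $q\mid\ell$. The integer $\ell$ is the same for all absolutely irreducible factors of $F$ and of $\tilde F$.

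\begin{lemma}\label{index}
We have $\ell\le2mr$ and $\ell<\frac32w^2$. Condition \eqref{C} holds if and only if $F(x,x^ny^k)$ is irreducible for $k=4$ and for each prime $k$ dividing $\ell$.
\end{lemma}

\begin{proof}
Capelli's theorem (see \cite[\S2]{Fil}) reduces \eqref{C} to $k=4$ and prime $k$. It also shows that a failure at a prime $k$ makes $z$ a $k$th power in $\K$. This gives the last assertion.

Write $z=Z^\ell$ with $Z\in\K$, and let $G(x,Z)=0$ be the irreducible relation between $x$ and $Z$. These two functions generate $\K$. Hence, up to a monomial and a constant, $F_0(x,x^nZ^\ell)$ is the product of the $G(x,\zeta Z)$ over the $\ell$th roots of unity $\zeta$. So the Newton polygon of $G$ has area $A/\ell$. This area is at least $1/2$, and $\ell\le2mr$ follows.

Let $\mathfrak g$ be the genus of $\K$, and $S$ the set of zeros and poles of $x$ and $Z$. By Baker's theorem (see \cite{Bee}), $\mathfrak g$ is at most the number of interior lattice points of the polygon of $G$. Also $|S|$ is at most the number of lattice points on its boundary. Pick's formula gives
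\[
|S|+\max\{0,2\mathfrak g-2\}\le 2A/\ell+2\le 6A/\ell .
\]
The terms of $F$ are $S$-units in $\K$ with sum $0$. Choose a minimal vanishing subsum $u_1+\cdots+u_t$. As a polynomial it is a multiple of $F_0$, so its Newton polygon contains a translate of that of $F_0$. In particular $3\le t\le w$.

The height $-\sum_v\min_iv(u_i)$, summed over the places $v$ of $\K$, equals $\sum_e\lambda_eh(\nu_e)$. Here $e$ runs over the edges of the polygon of $F_0$, with lattice lengths $\lambda_e$ and primitive outer normals $\nu_e$, and $h$ is the support function of the polygon of the subsum. The height is therefore at least $2A$. By Brownawell and Masser \cite{BM}, a vanishing sum of $t$ $S$-units with no vanishing proper subsum has height at most
\[
\tfrac12(t-1)(t-2)\bigl(|S|+\max\{0,2\mathfrak g-2\}\bigr).
\]
Thus $\ell\le\frac32(t-1)(t-2)<\frac32w^2$.
\end{proof}

From now on we assume \eqref{bound} and put $L=\log n$ and $N=3rn$. Since $w\ge2$, we have $L>13$. We write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a polynomial.

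Put $F^*(x,z)=F(x,x^nz)$ and $\tilde F^*(x,z)=\tilde F(x,x^nz)$. Let $\Psi=F^*$, or, when $F$ is not reciprocal, let $\Psi$ be either of $F^*$ and $F^*\tilde F^*$. Then $\psi(x)=\Psi(x,1)$ is $f$ or $x^af\tilde f$, and it is primitive. Every monomial $x^cz^j$ of $\Psi$ satisfies
\begin{equation}\label{narrow}
0\le j\le 2r,\qquad 0\le c-jn\le2m.
\end{equation}
Also $\deg_x\Psi\le N$ and $\|\Psi\|\le w^2$. We use the derivations
\[
\theta=x\frac{\partial}{\partial x},\qquad \partial=z\frac{\partial}{\partial z},\qquad
D=(\theta\Psi)\,\partial-(\partial\Psi)\,\theta,\qquad \nabla=\frac{D}{\theta\Psi}.
\]

Apart from $x$, the absolutely irreducible factors of $\Psi$ are simple and have polygons of positive area. So none of them divides $\theta\Psi$. Let $R(x)\ne0$ be the Sylvester determinant of $\Psi$ and $\theta\Psi$, both regarded as having degree $\deg_z\Psi$ in $z$. Computed in the variables $x,y$, it is a power of $x$ times a polynomial of degree at most $8mr$. Since $R$ lies in the ideal $(\Psi,\theta\Psi)$,
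\begin{equation}\label{gcd}
\gcd(\psi,\theta\psi)\text{ has at most $8mr$ non-zero roots, counted with multiplicity.}
\end{equation}

Call a prime $p$ \emph{good} if $R\not\equiv0\pmod p$. The product of the remaining primes is at most
\begin{equation}\label{bad}
\|R\|\le(Nw^4)^{2r}\le n^{6r}.
\end{equation}
Modulo a good prime, $\Psi$ keeps its degree in $z$ and is coprime to $\theta\Psi$ in $\F_p(x)[z]$. As $\nabla\Psi=0$, the derivation $\nabla$ acts on $\Q(x)[z]/(\Psi)$, and on $\F_p(x)[z]/(\Psi)$ for good $p$.

Now factor $\Psi(x,Z^\ell)$ over $\Qbar$ as a constant times a power of $x$ times $\prod_\sigma\Psi_\sigma(x,Z)$. The $\Psi_\sigma$ are irreducible, pairwise coprime, and of positive degree in $Z$. Set
\[
\Theta_\sigma(x,Z)=\Psi(x,Z^\ell)\,\frac{\theta\Psi_\sigma}{\Psi_\sigma},
\]
and let $\mathcal V$ be the $\Qbar$-span of $\psi$ and the $\Theta_\sigma(x,1)$.

The Newton polygon of $\Theta_\sigma$ lies in that of $\Psi(x,Z^\ell)$. So its monomials $x^cZ^b$ satisfy $0\le c-bn/\ell\le2m$. Hence the elements of $\mathcal V$ have their exponents in
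\[
\mathcal Z=[0,2m]+(n/\ell)\Z .
\]
Moreover $n/\ell>2m$ by Lemma~\ref{index}, so setting $Z=1$ is injective on these monomials.

\begin{lemma}\label{ode}
Let $\mathcal B\in\Z[x,z]$ and $B=\mathcal B(x,1)$, and suppose that $B/\psi$ has no pole at $0$ or $\infty$. If $Q(\nabla)(\mathcal B/\theta\Psi)=0$ in $\Q(x)[z]/(\Psi)$ for some non-zero $Q\in\Z[t]$, then $B\in\mathcal V$.
\end{lemma}

\begin{proof}
Let $\K$ be the function field of an absolutely irreducible factor of $\Psi$ other than $x$. On $\K$ we have $\nabla=z\,d/dz$, and $\mathcal B/\theta\Psi$ lies in a finite-dimensional $\nabla$-stable $\Qbar$-subspace.

On this subspace $\nabla$ is diagonalizable. Otherwise there would be $\rho_1\ne0$ and $\rho_2$ with $\nabla\rho_1=\mu\rho_1$ and $\nabla\rho_2=\mu\rho_2+\rho_1$. Then $d(\rho_2/\rho_1)=dz/z$, although $dz/z$ has non-zero residues.

An eigenvector $\rho_1$ satisfies $d\rho_1/\rho_1=\mu\,dz/z$. Comparing residues, $\mu$ is rational, say $\mu=a/q$ in lowest terms, and $\rho_1^q$ is a constant multiple of $z^a$. Thus $z$ is a $q$th power in $\K$, and $q\mid\ell$.

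It follows that on each curve $\Psi_\sigma=0$, the function $\mathcal B/\theta\Psi$ equals a Laurent polynomial $E_\sigma(Z)\in\Qbar[Z^{\pm1}]$. On that curve $\Theta_\sigma=\theta\Psi$, and the other $\Theta_{\sigma'}$ vanish. Therefore $\mathcal B(x,Z^\ell)-\sum_\sigma E_\sigma(Z)\Theta_\sigma$ is divisible by $\Psi(x,Z^\ell)$ in $\Qbar[x^{\pm1},Z^{\pm1}]$. Put $Z=1$. The quotient becomes a Laurent polynomial with no pole at $0$ or $\infty$, so it is constant.
\end{proof}

For a polynomial or series $H$, let $[H]_p$ be the sum of the terms of $H$ in which the exponent of $x$ is divisible by $p$. Let $g$ be a non-zero Laurent polynomial in $x$ over a field of characteristic $p$. The series $\theta g/g$ is the sum of an element of $\F_p$ and of the series $-\sum_{i\ge1}(x/\alpha)^i$, over the non-zero roots $\alpha$ of $g$. Hence $[\theta g/g]_p=(\theta g/g)^p$. Multiplying by the $p$th power of any Laurent polynomial $\phi$, we obtain
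\begin{equation}\label{cartier}
[H\phi^{p-1}]_p=H^p\qquad\text{for }H=\phi\,\theta g/g .
\end{equation}

\begin{lemma}\label{stable}
The polynomials $\psi$ and $\Theta_\sigma(x,1)$ are linearly independent. If $B\in\mathcal V\cap\Z[x]$ and $p$ is good, then the exponents of $[B\psi^{p-1}]_p$ modulo $p$ lie in $p\mathcal Z$.
\end{lemma}

\begin{proof}
Fix a valuation of $\Qbar$ above a good prime $p$, with residue field $\kappa$. Scale each $\Psi_\sigma$ so that it is integral with non-zero reduction. By Gauss's lemma the $\Theta_\sigma$ are integral.

Consider a linear relation over $\kappa$ among the reductions of $\psi$ and the $\Theta_\sigma(x,1)$. Since setting $Z=1$ is injective, it gives
\[
c\,\Psi(x,Z^\ell)+\sum_\sigma E_\sigma\Theta_\sigma=0,\qquad c,E_\sigma\in\kappa.
\]
Each $\Psi_\sigma$ keeps its degree in $Z$, so it has a root $Z$ in an algebraic closure of $\kappa(x)$. At that root the relation reads $E_\sigma\,\theta\Psi=0$, and $\theta\Psi\ne0$ there because $p$ is good. So all $E_\sigma$ vanish, and then $c=0$.

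The reductions are thus independent, which proves the first assertion. It also shows that $B=c\psi+\sum E_\sigma\Theta_\sigma(x,1)$ with coefficients that are integral for the valuation. By \eqref{cartier}, over $\kappa$ we have
\[
[B\psi^{p-1}]_p=c\,\psi^p+\sum_\sigma E_\sigma\,\Theta_\sigma(x,1)^p.\qedhere
\]
\end{proof}

\section{A theorem on logarithmic derivatives with few terms}\label{key}

We keep the notation of the previous section.

\begin{theorem}\label{keythm}
Let $s\ge w^2$ be an integer with $n\ge4000\,mrsL^2$. Let $W\in\Z[x]$ be primitive, with $W(0)\ne0$ and $\deg W\le N$, and suppose that every root of $W$ is a root of $\psi$. If the exponents of
\[
U=\psi\,\theta W/W
\]
lie in a union of $s$ sets of the form $[a,a+2rm]+n\Z$, then $U\in\mathcal V$.
\end{theorem}

Before the proof we record some properties of $U$. It is the sum of the polynomials $x\psi/(x-\alpha)$ over the roots $\alpha$ of $W$, and it lies in $\Z[x]$ by Gauss's lemma. The coefficients of $\psi/(x-\alpha)$ are at most $\|\psi\|$ in absolute value, as one sees by dividing from the top if $|\alpha|\le1$ and from the bottom otherwise. Hence
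\[
\|U\|\le N^2w^2\le n^4 .
\]
The exponents of $U$ lie between the least and greatest exponents of $\psi$. So $B/\psi$ has no pole at $0$ or $\infty$ whenever $B$ is a \emph{subsum} of $U$, that is, a sum of some of its terms.

\begin{lemma}\label{lift}
In the setting of Theorem~\ref{keythm}, let $B$ be a subsum of $U$. Let $\mathcal B$ be obtained by multiplying each term of $B$ by some $z^j$ with $0\le j\le4r$. Let $K$ be an integer with $1\le K\le6rs$, and let $\mathcal P$ be a finite set of good primes. Suppose that, for each $p\in\mathcal P$, the exponents of $z$ occurring in $[\mathcal B\Psi^{p-1}]_p$ modulo $p$ lie in at most $K$ residue classes modulo $p$. If $\sum_{p\in\mathcal P}\log p>32KL$, then $B\in\mathcal V$.
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{p\in\mathcal P}p$ and $\rho=\mathcal B/\theta\Psi$. There are more than $\Pi^K$ polynomials of degree less than $2K$ with integer coefficients in $[0,\sqrt\Pi\,]$. By the box principle there is a non-zero $Q=\sum_{j<2K}Q_jt^j\in\Z[t]$, with $|Q_j|\le\sqrt\Pi$, that vanishes modulo each $p\in\mathcal P$ at the residue classes in the statement.

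Let $p\in\mathcal P$. In characteristic $p$ we have $[H]_p=H-\theta^{p-1}H$. By Leibniz's rule and Wilson's theorem,
\[
[\mathcal B\Psi^{p-1}]_p\equiv\mathcal B(\theta\Psi)^{p-1}\pmod{p,\Psi}.
\]
Thus $\rho=[\mathcal B\Psi^{p-1}]_p/(\theta\Psi)^p$ in $\F_p(x)[z]/(\Psi)$. The derivation $\nabla$ kills $p$th powers and multiplies $x^{pa}z^j$ by $j$. Therefore
\begin{equation}\label{modp}
Q(\nabla)\rho=0\quad\text{in }\F_p(x)[z]/(\Psi).
\end{equation}

We next estimate the numerator of $Q(\nabla)\rho$. We have $\nabla^j\rho=T_j/(\theta\Psi)^{2j+1}$, where
\[
T_0=\mathcal B,\qquad T_{j+1}=\theta\Psi\cdot DT_j-(2j+1)\,T_j\cdot D\theta\Psi .
\]
By induction, $\deg_zT_j\le4r(j+1)$ and $\deg_xT_j\le(2j+1)N$. For any polynomial $H$,
\[
\|DH\|\le w^2(N\deg_zH+2r\deg_xH)\|H\|.
\]
So, for $j<2K$,
\[
\|T_{j+1}\|\le16r(j+1)N^2w^4\|T_j\|\le1728\,r^4s^3n^2\|T_j\|\le n^6\|T_j\|.
\]
Also $\|T_0\|\le n^4$ and $\|\theta\Psi\|^2\le n^6$. Hence $T=(\theta\Psi)^{4K-1}Q(\nabla)\rho$ lies in $\Z[x,z]$ and satisfies
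\[
\deg_zT\le8rK,\qquad \|T\|\le2K\sqrt\Pi\,n^{12K-2}\le\sqrt\Pi\,n^{12K}.
\]

Let $G$ be one of the factors $F^*$, $\tilde F^*$ of $\Psi$. Form the Sylvester matrix of $G$ and $T$, regarded as having degrees $r$ and $8rK$ in $z$. Its determinant $\Delta(x)$ satisfies
\[
\|\Delta\|\le\|T\|^r\,w^{8rK}\le\bigl(\sqrt\Pi\,n^{16K}\bigr)^r<\Pi^r .
\]
For $p\in\mathcal P$, the polynomial $G$ keeps its degree modulo $p$, and it divides $T$ in $\F_p(x)[z]$ by \eqref{modp}. So over $\F_p(x)$ the $r$ rows belonging to $T$ are combinations of the other rows. Working over the discrete valuation ring $\Z[x]_{(p)}$, we conclude that $p^r$ divides $\Delta$. Thus $\Pi^r$ divides $\Delta$, and $\Delta=0$.

Since $G$ is irreducible in $\Q(x)[z]$, it divides $T$ there. Hence so does $\Psi$, and Lemma~\ref{ode} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{keythm}]
Let $B$ be a subsum of $U$ that lies in $\mathcal V$ and has as many terms as possible, the empty sum being allowed. Assume that $U'=U-B$ is not zero. By the choice of $B$, no non-zero subsum of $U'$ lies in $\mathcal V$.

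The exponents of $U$, together with $\mathcal Z$, are covered by at most $rs+\ell\le3rs$ sets
\begin{equation}\label{cover}
[a,a+2m]+n\Z .
\end{equation}
Let $p$ be good. Modulo $p$ we have $[U\psi^{p-1}]_p=U(x^p)$ by \eqref{cartier}. With Lemma~\ref{stable}, this shows that every exponent of $[U'\psi^{p-1}]_p$ modulo $p$ is $p$ times an element of one of the sets \eqref{cover}.

Let $\mathcal S$ be the set of integers congruent modulo $n$ to an exponent of $U'$. The \emph{gaps} are the differences between consecutive elements of $\mathcal S$ in one period, so their sum is $n$. Let $\gamma(X)$ be the number of gaps exceeding $4mX$. We claim that
\begin{equation}\label{gaps}
\gamma(X)\le\frac{768\,rsL}{X}\qquad\text{for }X\ge X_0=18rL .
\end{equation}

Fix $X\ge X_0$ with $\gamma=\gamma(X)\ge1$. Cutting at the large gaps gives intervals $I_1,\dots,I_\gamma\subset(-2n,0]$ with endpoints in $\mathcal S$. Their translates by $n\Z$ cover $\mathcal S$ and are more than $4mX$ apart. Each set \eqref{cover} meets at most one of the sets $I_i+n\Z$, so $\gamma\le3rs$.

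Let $B_i\ne0$ be the subsum of $U'$ with exponents in $I_i+n\Z$. Form $\mathcal B_i$ by replacing $x^c$ with $x^cz^j$ when $c\in I_i+jn$. Here $0\le j\le2r+2\le4r$.

For a good prime $p\le X$, let $k_i(p)$ be the number of residue classes modulo $p$ of the exponents of $z$ in $[\mathcal B_i\Psi^{p-1}]_p$ modulo $p$. We show that
\begin{equation}\label{classes}
k_1(p)+\cdots+k_\gamma(p)\le3rs .
\end{equation}
Put $I_i^+=I_i+[0,2m(p-1)]$. The translates of these intervals by $n\Z$ are more than $2mp$ apart. By \eqref{narrow}, a monomial $x^cz^j$ of $\mathcal B_i\Psi^{p-1}$ has $c\in I_i^++jn$. So $c$ determines $i$ and $j$, and no terms of $\sum_i\mathcal B_i\Psi^{p-1}$ combine when we set $z=1$.

Consequently, if $x^cz^j$ occurs in $[\mathcal B_i\Psi^{p-1}]_p$ modulo $p$, then $c$ is an exponent of $[U'\psi^{p-1}]_p$ modulo $p$. Thus $c\in[pa,pa+2mp]+phn$ for one of the numbers $a$ in \eqref{cover} and some $h\in\Z$. Then $[pa,pa+2mp]$ meets $I_i^++(j-ph)n$. An interval of length $2mp$ meets at most one of the translates. So $a$ determines both $i$ and $j$ modulo $p$, and \eqref{classes} follows.

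Rosser and Schoenfeld \cite[Theorem~10]{RS} proved that $\sum_{p\le X}\log p>0.84X$ for $X\ge101$. By \eqref{bad}, the sum $\Sigma$ of $\log p$ over the good primes $p\le X$ is therefore at least $X/2$. By \eqref{classes} there is an $i$ with
\[
\sum_{p\le X,\ p\text{ good}}k_i(p)\log p\le 3rs\,\Sigma/\gamma .
\]
Put $K=\lfloor6rs/\gamma\rfloor$. The good primes $p\le X$ with $k_i(p)\le K$ then contribute at least $\Sigma/2\ge X/4$ to $\Sigma$. Since $B_i\notin\mathcal V$, Lemma~\ref{lift} gives $X/4\le32KL\le192\,rsL/\gamma$. This proves \eqref{gaps}.

It remains to add up the gaps. The sum of $\min\{\text{gap},4mX_0\}$ is the measure of $\mathcal S+[0,4mX_0]$ in one period, which is at most $s(2rm+4mX_0)$. By \eqref{gaps}, $\gamma(X)=0$ for $X>768\,rsL$. Hence
\begin{align*}
n&\le s(2rm+4mX_0)+4m\int_{X_0}^{768rsL}\frac{768\,rsL}{X}\,dX\\
&\le mrs\bigl(2+72L+3072L\log(43s)\bigr)<4000\,mrsL^2,
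\end{align*}
since $43s\le n$. This contradiction shows that $U=B\in\mathcal V$.
\end{proof}

\section{Factorization in one variable}\label{one}

We first dispose of the case $F=H(x^iy^j)$, where $\gcd(i,j)=1$. Put $e=i+jn$. Then $f=H(x^e)$, and $F(x,x^ny^k)$ is irreducible if and only if $H(x^{\gcd(e,jk)})$ is. So \eqref{C} holds exactly when $f$ is irreducible. This gives Theorem~\ref{main}(a) and Theorem~\ref{sparse} in this case. If $F$ is irreducible and non-reciprocal, then $f$ and $\tilde f$ are coprime, and (b) and (c) follow.

We may now assume that the hypotheses of Section~\ref{two} hold. Two further lemmas are needed. The first is used for reciprocal $F$, where the numerator with few terms has to be divided by $f$.

\begin{lemma}\label{divide}
Let $U\in\Z[x]$ have degree at most $rn+m$, and put $M=(r+1)m$. Every exponent of $U$ lies in $[a,a+M]+n\Z$ for some exponent $a$ of $fU$.
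\end{lemma}

\begin{proof}
Write $U=\sum U_cx^c$, and let $i$ be an integer such that $fU$ has no exponent in $[i-M,i]+n\Z$. For $\eta\in\mathbb C^*$ put $b_\eta(c)=\sum_jU_{c+jn}\eta^j$. Let polynomials in $x$ act on sequences by $(xb)(c)=b(c-1)$. The choice of $i$ means that $F(x,\eta)b_\eta$ vanishes on $[i-M,i]$. In other words,
\begin{equation}\label{kill}
\bigl(H\,F(x,\eta)\,b_\eta\bigr)(i)=0\qquad\text{whenever }\deg H\le M .
\end{equation}

Fix distinct $\eta_0,\dots,\eta_r\in\mathbb C^*$ such that $P=\prod_kF(x,\eta_k)\ne0$. For $c\in[i-M-m,i]$, only $r+1$ consecutive values of $j$ can contribute to $b_\eta(c)$, since $M+2m<n$. So on this interval every $b_\eta$ is a linear combination of the $b_{\eta_k}$.

The $f_j$ have no common root. Hence, for all but finitely many $\eta$, we can write $1=H_1P+H_2F(x,\eta)$ with $\deg H_1\le m$ and $\deg H_2\le M$. By \eqref{kill}, $(H_1Pb_{\eta_k})(i)=0$ for each $k$. As $\deg H_1P\le M+m$, this gives $(H_1Pb_\eta)(i)=0$. Using \eqref{kill} once more, $b_\eta(i)=0$. This holds for infinitely many $\eta$, so $U_{i+jn}=0$ for all $j$.
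\end{proof}

We write $\dv g$ for the divisor of a rational function $g$ on $\Qbar^*$.

\begin{lemma}\label{galois}
Assume \eqref{C}. If $W\in\Z[x]$ is non-zero and $\psi\,\theta W/W\in\mathcal V$, then
\[
\dv W=a\dv f+b\dv\tilde f
\]
with $a,b\in\Q$, and with $b=0$ if $\Psi=F^*$.
\end{lemma}

\begin{proof}
Write $\psi\,\theta W/W=c\psi+\sum E_\sigma\Theta_\sigma(x,1)$. Dividing by $\psi$ and comparing residues gives $\dv W=\sum E_\sigma\dv\Psi_\sigma(x,1)$. The $E_\sigma$ are unique by Lemma~\ref{stable}, so the absolute Galois group of $\Q$ permutes them as it permutes the curves $\Psi_\sigma=0$. By \eqref{C} with $k=\ell$, it is transitive on the curves belonging to $F$, and also on those belonging to $\tilde F$. Now apply the normalized trace $\Qbar\to\Q$ to the coefficient of each point in the formula for $\dv W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Take $\Psi=F^*$ if $F$ is reciprocal, in which case $\tilde f=\pm f$. Take $\Psi=F^*\tilde F^*$ otherwise.

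Let $u$ be any irreducible non-reciprocal factor of $f$, and put $W=f\tilde u/u$. Then $W\widetilde W=f\tilde f$. Comparing the coefficients of $x^{\deg f}$, we see that the squares of the coefficients of $W$ have sum $w$. So $W$ has at most $w$ terms, and $\widetilde W\theta W$ has at most $w^2$.

Put $U=\psi\,\theta W/W$. If $F$ is not reciprocal, then $U$ is $\widetilde W\theta W$ times a power of $x$. If $F$ is reciprocal, then $fU=\pm\widetilde W\theta W$, and Lemma~\ref{divide} applies. In both cases Theorem~\ref{keythm} with $s=w^2$ gives $U\in\mathcal V$. In Lemma~\ref{galois} we have $a+b=1$, because $\deg W=\deg f$. Thus
\begin{equation}\label{flip}
\dv(\tilde u/u)=b\,\dv(\tilde f/f).
\end{equation}
The left side is not zero. So no such $u$ exists when $F$ is reciprocal.

Suppose that $F$ is not reciprocal. Since $\deg f\ge rn>16mr$, \eqref{gcd} shows that some root of $f$ is a simple root of $f\tilde f$. Let $u_0$ be the corresponding irreducible factor of $f$. It is simple and does not divide $\tilde f$. Hence it is non-reciprocal, and $\tilde u_0\nmid f$. Its roots occur on the right side of \eqref{flip}, so $u_0=\pm u$ or $u_0=\pm\tilde u$. The second alternative is impossible. Therefore the non-reciprocal part of $f$ is $\pm u_0$.

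(b) The product of the irreducible reciprocal factors of $f$ divides $\tilde f$. It therefore divides the non-zero resultant of $F$ and $\tilde F$ with respect to $y$, and has degree at most $2mr$.

By Lemma~\ref{index}, $F(x,x^ny^k)$ is reducible for some $k\le\frac32w^2$. Let $G$ be any of its irreducible factors. Then $\deg_yG\ge r$, since the $k$th power of a root of $G$ has degree $r$ over $\Q(x)$. As $G(0,0)\ne0$, the Newton polygon of $G$ lies in that of $F(x,x^ny^k)$. So $\deg_xG\ge rn/k>2mr$. Setting $y=1$ does not lower the degree in $x$ of $F(x,x^ny^k)$, so it does not lower that of $G$. Hence each $G(x,1)$ has an irreducible non-reciprocal factor.

(c) Let $\alpha$ be a root of an irreducible reciprocal factor of $f$ that is not cyclotomic. As in (b), its degree $d$ satisfies $2\le d\le2mr$. Voutier \cite[Corollary~2]{Vou} proved that the Weil height satisfies $h(\alpha)>2/(d(\log3d)^3)$. On the other hand, $\alpha^n$ is a root of the non-zero polynomial $F(\alpha,y)$, and $\|F\|\le w$. Hence $nh(\alpha)\le mh(\alpha)+\log w$. These inequalities give $n<m+mr(\log6mr)^3\log w$, contrary to the hypothesis.
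\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $f=gh$ be the factorization, and assume that the stated inequality fails. Take $\Psi=F^*$, $W=g$ and $s=\max\{w^2,tt'\}$. Then $U=h\,\theta g$ has at most $s$ terms. Theorem~\ref{keythm} and Lemma~\ref{galois} give $\dv g=a\dv f$ with $0<a<1$. So every root of $f$ is multiple, which contradicts \eqref{gcd}.
\end{proof}

\section{Polynomials in several variables}\label{many}

In this section we prove Theorem~\ref{several}. The argument uses only \eqref{cartier} from the earlier sections. Its first step resembles Zalesskii's use of the Frobenius map on idempotents in group rings \cite{Zal}.

For $\mathbf v\in\Q^k$ put $\pi(\mathbf v)=\mathbf n\cdot\mathbf v$ and $|\mathbf v|=\max|v_i|/m_i$. We also write $\pi$ for the substitution $\mathbf x^{\mathbf v}\mapsto x^{\pi(\mathbf v)}$, and we define $\theta\mathbf x^{\mathbf v}=\pi(\mathbf v)\mathbf x^{\mathbf v}$. A bar denotes inversion of all variables. Put $f=\pi F$ and $\Phi=F\bar F$. The exponents of $\Phi$ satisfy $|\mathbf v|\le1$. Let $P$ be the $(w^2+3w+1)$th prime. Since $P\ll w^2\log w$, we can choose $C$ so that $20P^7\le Cw^{15}$ for all $w\ge2$.

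Let $u$ be an irreducible non-reciprocal factor of $f$ with $u(0)\ne0$, and put $W=f\bar u/u=\sum_{e\in E}W_ex^e$, where the $W_e$ are non-zero. Then $W\bar W=\pi\Phi$. By (i) no terms of $F$ combine under $\pi$, so $\sum W_e^2=w$ and $|E|\le w$. Write $\bar W\theta W=\sum U_cx^c$.

We first show that each $c$ with $U_c\ne0$ has the form
\begin{equation}\label{rational}
c=\pi(\mathbf b/q),\qquad 1\le q\le P,\quad \mathbf b\in\Z^k,\quad|\mathbf b|\le2P .
\end{equation}
Consider the functions $\delta\colon E\to\Q$ such that
\[
\delta(e_1)-\delta(e_2)=\delta(e_3)-\delta(e_4)\qquad\text{whenever }e_1-e_2=e_3-e_4.
\]
These equations have coefficient vectors of Euclidean length less than $3$. By Cramer's rule and Hadamard's inequality, their solution space is spanned by integer-valued functions bounded by $3^w$. The space contains $\delta(e)=e$, and $U_c\ne0$. So one of the spanning functions satisfies
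\[
M=\sum_{e-e'=c}\delta(e)W_eW_{e'}\ne0 .
\]
As $|M|\le3^ww$, at most $3w$ primes divide $M$.

Put $G=\sum W_ex^ez^{\delta(e)}$ and $H=\bar G\,\partial G$, where $\partial=z\,\partial/\partial z$. By the choice of $\delta$, the exponents of $x$ in $G\bar G$ are those of $\pi\Phi$. The exponents of $x$ in $H$ lie in $E-E$, and the coefficient of $x^c$ in $H$ is $M$ times a power of $z$.

For a prime $p\nmid M$, apply \eqref{cartier} in the variable $z$ over $\F_p(x)$, with $g=G$ and $\phi=G\bar G$. It shows that $pc$ is an exponent of $x$ in $H(G\bar G)^{p-1}$. Hence $pc=c'+\pi(\mathbf b')$ with $c'\in E-E$, $\mathbf b'\in\Z^k$ and $|\mathbf b'|<p$. More than $w^2$ primes up to $P$ do not divide $M$, so two of them give the same $c'$. Subtracting the two equations proves \eqref{rational}.

Let $\lambda(c)$ be the vector $\mathbf b/q$ in \eqref{rational}, and let $\Lambda$ be the lattice generated by $\Z^k$ and the $\lambda(c)$. Then $\pi(\Lambda)\subseteq\Z$. Put
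\[
\omega=\frac1\Phi\sum_cU_c\mathbf x^{\lambda(c)},\qquad
\Omega=\omega^3+3\omega\,\theta\omega+\theta^2\omega,\qquad T=\Phi^3\Omega\in\Z[\Lambda].
\]
Each exponent of $T$ has size at most $6P$ and a denominator at most $P^3$. Since $\pi\omega=\theta W/W$, we have $\pi\Omega=\theta^3W/W$. Hence
\[
\pi T=(\pi\Phi)^2V,\qquad\text{where } V=\bar W\theta^3W\text{ has at most $w^2$ terms.}
\]

Join two exponents of $V$ if their difference is $\pi(\mathbf b)$ with $\mathbf b\in\Z^k$ and $|\mathbf b|\le4$. Split $V=\sum V_j$ according to the connected components. The non-zero polynomials $(\pi\Phi)^2V_j$ have disjoint sets of exponents, so each contains an exponent of $\pi T$. It follows that every exponent of $V$ is $\pi(\mathbf v+\mathbf b)$, where $\mathbf v$ is an exponent of $T$, $\mathbf b\in\Z^k$ and $|\mathbf b|\le4w^2$.

Thus $V=\pi V'$ for some $V'\in\Z[\Lambda]$ such that the exponents of $T-\Phi^2V'$ have size at most $10P$ and denominators at most $P^3$. The difference of two of these exponents has a positive multiple in $\Z^k$ of size at most $20P^7$. By (i), $\pi$ is injective on them. Hence $T=\Phi^2V'$, that is, $\Phi\Omega\in\Q[\Lambda]$.

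By (ii), $F$ and $\bar F$ are prime elements of $\Q[\Lambda]$. So $\Omega$ has a pole of order at most $2$ along $F$. Also $F\nmid\theta F$, since the quotient would be constant, whereas $\pi$ is injective on the exponents of $F$. A pole of $\omega$ of order $\nu\ge2$ along $F$ would give $\Omega$ a pole of order $3\nu$. Therefore $\omega=\rho\,\theta F/F$ with $\rho$ regular along $F$. Up to a pole of order at most $2$, we then have
\[
\Omega=\rho(\rho-1)(\rho-2)(\theta F/F)^3 .
\]
So $\rho$ is congruent to $0$, $1$ or $2$ modulo $F$. The same reasoning applies to $\bar F$.

Consequently $\omega-a\,\theta F/F-b\,\theta\bar F/\bar F\in\Q[\Lambda]$ for some non-negative integers $a$ and $b$. Applying $\pi$ and taking residues, we get $\dv W=a\dv f+b\dv\bar f$. Comparing degrees gives $a+b=1$, and $a=1$ would make $u$ reciprocal. Thus
\[
\dv(\bar u/u)=\dv(\bar f/f)
\]
for every irreducible non-reciprocal factor $u$ of $f$. This equation determines $u$ up to sign, so $\tilde u$ does not divide $f$. It then shows that $u$ is a simple factor. Theorem~\ref{several} follows.

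\section{Applications}\label{apps}

The following families were previously treated only for far larger exponents.

\vskip 5pt\noindent
\textbf{Example 1.} The polynomial
\begin{align*}
G(x)=x^{6n}+(x+1)x^{5n+1}&+2x^{4n}+(x^4-x^3-x^2-2x-2)x^{3n-2}\\
&+2x^{2n}+(x+1)x^{n-2}+1
\end{align*}
is written in \cite[\S5, Example~1]{Fil} as $F(x,x^{n-2})$, with $m=12$, $r=6$ and $w=25$. It is verified there that $F(x,x^ty^k)$ is irreducible for all $t\ge0$ and $k\ge1$, and that $G$ has no irreducible reciprocal factor. Here $4000\,mrw^2=1.8\cdot10^8$. By Theorem~\ref{main}, $G$ is irreducible for all $n\ge2\cdot10^{11}$. The argument of \cite{Fil} requires $n>10^{100}$.

\vskip 5pt\noindent
\textbf{Example 2.} The polynomial
\[
x^{4n}+(-x^3+4x^2-8+4x^{-2}-x^{-3})x^{2n}+1
\]
is associated with the trace fields of the $(-2,3,3+2n)$ pretzel knots. It equals $F(x,x^{n-2})$ for a reciprocal $F$ with $m=8$, $r=4$ and $w=100$. Condition \eqref{C} is verified in \cite[\S5, Example~3]{Fil}. By Theorem~\ref{main}, all its irreducible factors are reciprocal for $n\ge10^{12}$.

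\vskip 5pt\noindent
\textbf{Example 3.} Let $a$ and $b$ be coprime positive integers with $a$ odd, and put $n=4b+a$. The trace field of the $a/b$ filling of the Whitehead link is obtained from a root of
\[
(x+1)^ax^n-(x-1)^a .
\]
Filaseta and Garoufalidis \cite{FG} showed that $x^2+1$ is its only irreducible reciprocal factor, and that this factor is simple. They proved that the quotient is irreducible for $b$ beyond a bound that is doubly exponential in $a$.

Here $m=a$, $r=1$ and $w=2\binom{2a}{a}$. Since $a$ is odd and coprime to $n$, Capelli's theorem gives \eqref{C}. So the quotient is irreducible as soon as
\[
n\ge16000\,a\binom{2a}{a}^2(\log n)^2,
\]
a bound that is singly exponential in $a$.

\end{document}
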